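\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ds}{\mathcal{D}^{\mathrm{stat}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Mixing on dynamic configuration models:\\ a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the non-backtracking random walk on a configuration model with $n$ vertices
in which a fraction $\alpha_n$ of the edges is rewired before each step. Avena,
G\"ulda\c{s}, van der Hofstad and den Hollander showed that, when
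$\alpha_n(\log n)^2\to\infty$, its $\varepsilon$-mixing time behaves like
$\sqrt{2\log(1/\varepsilon)/\log(1/(1-\alpha_n))}$. We give a short, self-contained
proof under the same hypotheses. The rewiring is invariant under permutations of the
half-edges. Together with two elementary counts, this shows that the law of the walk
at time $t$ is, on average over the initial state, within $O(t^2/n)$ of a mixture of
the static law and the uniform law. The proof needs no tree approximation, no
exploration process and no estimate of path probabilities given the rewiring history.
\end{abstract}


\section{Introduction and main result}

\subsection{Motivation and background}

On a sparse random graph with prescribed degrees, a random walk needs a time of order
$\log n$ to mix. Sharp results were obtained by Lubetzky and Sly~\cite{LS} for regular
graphs, and by Ben-Hamou and Salez~\cite{BHS} and Berestycki, Lubetzky, Peres and
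Sly~\cite{BLPS} for more general degrees. Avena, G\"ulda\c{s}, van der Hofstad and den
Hollander~\cite{AGHH1} found that the non-backtracking walk mixes sooner if the edges
are rewired fast enough, and they identified its mixing time. Their proof studies the
first time the walk crosses a rewired edge. It has two technical parts. One estimates
the probability of a path given the rewiring history, through several nested
conditionings. The other shows that most tuples of half-edges have disjoint tree-like
neighbourhoods.

Later work recast the argument as a comparison with a static walk that makes uniform
jumps at random times. The same authors~\cite{AGHH2} introduced this walk to treat
slower rewiring, under stronger assumptions on the degrees. They use two exploration
processes to show that both walks are self-avoiding, and then compute probabilities of
rewiring histories and of paths given these histories. With Nagy~\cite{AGHHN} they
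built a coupling of the two walks for a general class of rewiring rules, subject to
regularity conditions that are checked rule by rule. Caputo and Quattropani~\cite{CQ}
obtained related results for directed graphs that are regenerated in full.

The present paper gives a simpler proof of the main theorem of~\cite{AGHH1}. We keep
the walk with uniform jumps, but make the comparison without computing how likely the
rewiring is to create a given path. By symmetry, this probability depends only on which
steps use a new edge, provided the path has no overlaps. We need only one linear
relation between the resulting unknown numbers. It comes from the fact that every
half-edge has exactly one partner at every time.

\subsection{Model}

We use the setting of~\cite{AGHH1}. There are $n$ vertices, and vertex $v$ carries
$d(v)$ half-edges. The set $H$ of all half-edges has even size $\ell=2m$, and $U_H$ is
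the uniform law on $H$. Two different half-edges $x,y$ at the same vertex are
\emph{siblings}, written $x\sim y$, and $\deg(x)$ is the number of siblings of $x$. A
\emph{configuration} $\eta$ is a partition of $H$ into $m$ pairs, called \emph{edges},
and $\eta(x)$ is the partner of $x$.

\begin{cond}[\textbf{Degrees}]
\label{cond:deg}
\mbox{}
\begin{itemize}
\item[\textup{(R1)}] $\ell=\Theta(n)$.
\item[\textup{(R2)}] The averages $\nu_n:=\ell^{-1}\sum_{z\in H}\deg(z)$ are bounded
in $n$.
\item[\textup{(R3)}] Every vertex has $d(v)\geq 2$.
\end{itemize}
\end{cond}

\subsubsection{Graph dynamics}

Let $k=k(n)$ satisfy $2\leq k\leq m$, and put $\alpha_n:=k/m$. Start from $C_0=\eta$.
To obtain $C_t$ from $C_{t-1}$, cut a uniformly chosen set of $k$ edges, and pair the
resulting set $R_t$ of $2k$ half-edges uniformly at random. We write $\prob_\eta$ for
the law of this process.

\begin{cond}[\textbf{Fast rewiring}]
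\label{cond:fast}
$\alpha_n(\log n)^2\to\infty$ as $n\to\infty$.
\end{cond}

A permutation $\pi$ of $H$ acts on configurations by
$\pi\eta:=\{\{\pi(a),\pi(b)\}\colon\{a,b\}\in\eta\}$. The rewiring rule treats all
half-edges alike and ignores the vertices. Hence, for every $\pi$,
\begin{equation}
\label{eq:sym}
\text{under $\prob_\eta$, the process $(\pi C_t)_{t\geq0}$ has law $\prob_{\pi\eta}$.}
\end{equation}

\subsubsection{Random walk}

Define
\begin{equation}
S(y,z):=\frac{\mathbf{1}_{\{y\sim z\}}}{\deg(z)},
\qquad P_\eta(x,z):=S(\eta(x),z).
\end{equation}
The matrix $S$ is stochastic and symmetric, with zero diagonal. In particular, $S$ and
$P_\eta$ are doubly stochastic. Given the whole graph process, the non-backtracking
walk starts at $X_0=x$ and makes its $t$-th step according to $P_{C_t}$. We write
$\prob_{\eta,x}$ for the joint law of the graph process and the walk.

\subsection{Main theorem}

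With $\|\rho-\rho'\|_\TV:=\max_{B\subseteq H}[\rho(B)-\rho'(B)]$, put
\begin{align}
\D_{\eta,x}(t)&:=\|\prob_{\eta,x}(X_t\in\cdot\,)-U_H\|_\TV,\\
\tmix^n(\varepsilon;\eta,x)&:=\inf\{t\in\mathbb{N}_0\colon
\D_{\eta,x}(t)\leq\varepsilon\}.
\end{align}
Let $\mu_n$ be the uniform law on pairs $(\eta,x)$, and let $\E$ be the corresponding
expectation. We write \emph{whp} for ``with $\mu_n$-probability tending to $1$''. For
$\varepsilon\in(0,1)$, abbreviate
\begin{equation}
\theta(t):=(1-\alpha_n)^{t(t+1)/2},
\qquad
t_*:=\sqrt{\frac{2\log(1/\varepsilon)}{\log(1/(1-\alpha_n))}},
\end{equation}
where $\theta(0)=1$ and $t_*=0$ in the case $\alpha_n=1$.

\begin{theorem}[\textbf{Mixing profile and mixing time}]
\label{thm:main}
Assume Conditions~\textup{\ref{cond:deg}} and~\textup{\ref{cond:fast}}.
\begin{itemize}
\item[\textup{(a)}] For every sequence of positive integers $t_n=o(\log n)$, whp,
\begin{equation}
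\max_{0\leq t\leq t_n}|\D_{\eta,x}(t)-\theta(t)|=o(1).
\end{equation}
\item[\textup{(b)}] For every $\varepsilon\in(0,1)$, whp,
$|\tmix^n(\varepsilon;\eta,x)-t_*|\leq 1+o(1)\,t_*$. In particular, if
$\alpha_n\to0$, then whp
\begin{equation}
\label{eq:tmix}
\tmix^n(\varepsilon;\eta,x)
=[1+o(1)]\sqrt{\frac{2\log(1/\varepsilon)}{\log(1/(1-\alpha_n))}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[\textbf{Rounding}]
Part (b) is \cite[Theorem~1.7]{AGHH1}. There, \eqref{eq:tmix} is displayed also for
$\alpha_n\not\to0$. In that case it must be read up to rounding, because the left-hand
side is an integer and $t_*$ does not diverge. For example, if $\alpha_n\to\frac12$ and
$\varepsilon=\frac1{16}$, then $t_*\to\sqrt8$, while by (a) the mixing time is $3$ whp.
More generally, if $\alpha_n\to\alpha\in(0,1]$, then (a) gives the exact value: whp the
mixing time is the least $t\geq1$ with $(1-\alpha)^{t(t+1)/2}\leq\varepsilon$, provided
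this inequality is strict at that $t$.
\end{remark}

\subsection{Discussion}

\noindent\textbf{1.}
Several ingredients come from earlier work. The comparison walk is that
of~\cite[Section~3]{AGHH2}. Symmetry appears in \cite[Lemma~3.1]{AGHH1}, where it shows
that isomorphic paths have equally likely rewiring histories. The product of binomial
ratios in Section~\ref{sec:proof} is computed in \cite[Section~5]{AGHH1}. The lower
bound for the static walk is the path-weight argument of \cite[Section~3]{BHS}, in a
crude form that needs only Markov's inequality. That section also contains a collision
bound for the static walk, of which Lemma~\ref{lem:weight} is a counting analogue.

\medskip\noindent\textbf{2.}
The new step is Lemma~\ref{lem:open}. It applies the symmetry to the event that the
required edges are present, and then normalises by counting all routes, including those
that the walk cannot follow. This replaces the conditional estimate
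in~\cite[Lemma~3.2]{AGHH1}. It gives a pointwise lower bound on path probabilities, so
no separate self-avoidance estimate for the dynamic walk is needed. Nothing corresponding
to the tree estimates of \cite[Section~4]{AGHH1} is used.

\medskip\noindent\textbf{3.}
The proof gives more than Theorem~\ref{thm:main}. Let
\begin{equation}
\Ds_{\eta,x}(t):=\|P_\eta^t(x,\cdot)-U_H\|_\TV.
\end{equation}
By \eqref{eq:mixture}--\eqref{eq:q} below, for every $k$, every $t$ and every degree
sequence satisfying (R3),
\begin{equation}
\E\big|\D_{\eta,x}(t)-\theta(t)\,\Ds_{\eta,x}(t)\big|\leq 13\,t^3/\ell,
\end{equation}
the bound being trivial when $10t^2>\ell$. A product formula of this kind is the main
result of~\cite{AGHHN}, for $t=O(\log n)$ and for rules that may depend on the position
of the walk. For the present rule it thus holds for all $t=o(\ell^{1/3})$, with no upper
bound on the degrees. We do not treat rules that depend on the walk.

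\subsection{Outline}

Section~\ref{sec:dec} states three estimates in Proposition~\ref{prop:main} and derives
Theorem~\ref{thm:main} from them. Section~\ref{sec:routes} contains the two counting
lemmas. Section~\ref{sec:proof} proves the three estimates.


\section{Mixture decomposition}
\label{sec:dec}

The next proposition splits the law of $X_t$ into a static part and a uniform part,
identifies the mass of the static part, and says that this part is still far from
uniform.

\begin{proposition}[\textbf{Closeness to a mixture and control of its static part}]
\label{prop:main}
Assume \textup{(R3)}, and let $t\geq1$ satisfy $10t^2\leq\ell$. There is a number
$q=q(t)\in[0,1]$, not depending on $(\eta,x)$, such that
\begin{align}
\E\big\|\prob_{\eta,x}(X_t\in\cdot\,)-\big[qP_\eta^t(x,\cdot)+(1-q)U_H\big]\big\|_\TV
&\leq\frac{10t^2}{\ell},\label{eq:mixture}\\
|q-\theta(t)|&\leq\frac{3t^3}{\ell},\label{eq:q}\\
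\E\big[1-\Ds_{\eta,x}(t)\big]
&\leq\frac{2t\log\nu_n}{\log\ell}+\frac1{\sqrt\ell}.\label{eq:static}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
(a) The mixture in \eqref{eq:mixture} is at distance exactly $q\,\Ds_{\eta,x}(t)$ from
$U_H$, so $\E|\D_{\eta,x}(t)-q\,\Ds_{\eta,x}(t)|\leq10t^2/\ell$. Also, $\Ds_{\eta,x}$ is
non-increasing, because $U_H$ is stationary for $P_\eta$. Thus, for $0\leq t\leq t_n$,
\[
|\D_{\eta,x}(t)-\theta(t)|
\leq\big|\D_{\eta,x}(t)-q(t)\Ds_{\eta,x}(t)\big|+|q(t)-\theta(t)|
+\big[1-\Ds_{\eta,x}(t_n)\big],
\]
where we put $q(0):=1$, so that the first two terms vanish at $t=0$. Bounding the
maximum of these two terms by their sum over $t$, we get
\[
\E\Big[\max_{0\leq t\leq t_n}|\D_{\eta,x}(t)-\theta(t)|\Big]
\leq\frac{13t_n^4}{\ell}+\frac{2t_n\log\nu_n}{\log\ell}+\frac1{\sqrt\ell}.
\]
This tends to $0$ by (R1) and (R2), and Markov's inequality gives (a).

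(b) Fix $\delta\in(0,1)$ and take $t_n:=\lfloor(1+\delta)t_*\rfloor+1$. Since
$t_*^2\leq2\log(1/\varepsilon)/\alpha_n$, Condition~\ref{cond:fast} gives
$t_n=o(\log n)$. For $\alpha_n<1$ we have $\theta(t)=\varepsilon^{t(t+1)/t_*^2}$, and so
\[
\theta(t_n)\leq\varepsilon^{(1+\delta)^2}<\varepsilon,
\qquad
\theta(t)\geq\varepsilon^{(1-\delta)^2}>\varepsilon
\quad\text{for }0\leq t\leq(1-\delta)t_*-1.
\]
Both statements are trivially true for $\alpha_n=1$. By (a), whp,
\[
(1-\delta)t_*-1<\tmix^n(\varepsilon;\eta,x)\leq(1+\delta)t_*+1.
\]
As $\delta$ is arbitrary, the first claim follows. If $\alpha_n\to0$, then
$t_*\to\infty$, which gives \eqref{eq:tmix}.
\end{proof}


\section{Route probabilities and route weights}
\label{sec:routes}

From now on $t\geq1$ is fixed, with $10t^2\leq\ell$, and $[1,t]:=\{1,\dots,t\}$. We
repeatedly use that $\prod_i(1-u_i)\geq1-\sum_iu_i$ for $u_i\in[0,1]$.

A \emph{route} is any sequence $\gamma=(a_1,b_1,\dots,a_t,b_t)\in H^{2t}$. Think of step
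$s$ as leaving a vertex through $a_s$ and entering the next one through $b_s$. The route
is \emph{open} if $C_s(a_s)=b_s$ for all $s\in[1,t]$. Its \emph{weight}, which may be
zero, is
\[
w(\gamma):=\prod_{s=1}^{t-1}S(b_s,a_{s+1}).
\]
Expanding the product $P_{C_1}\cdots P_{C_t}$ and averaging over the graph process gives
\begin{equation}
\label{eq:expand}
\prob_{\eta,x}(X_t=y)
=\sum_{\gamma\colon a_1=x}\prob_\eta(\gamma\text{ is open})\,w(\gamma)\,S(b_t,y).
\end{equation}
Openness does not involve the vertices, and the weight does not involve the edges. We
treat the two separately.

For $T\subseteq[1,t]$, let $\Gamma_T(\eta)$ be the set of routes such that
\begin{itemize}
\item[(i)] $b_s=\eta(a_s)$ for all $s\notin T$;
\item[(ii)] the $t+|T|$ half-edges $(a_s)_{s\in[1,t]}$ and $(b_s)_{s\in T}$ lie on
$t+|T|$ different edges of $\eta$.
\end{itemize}
We call these routes \emph{clean of type $T$}. A clean route has $2t$ distinct entries.
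Its type is $\{s\colon b_s\neq\eta(a_s)\}$, so the sets $\Gamma_T(\eta)$ are disjoint.
Choosing the half-edges in (ii) one at a time, we find
\begin{equation}
\label{eq:N}
N_T:=|\Gamma_T(\eta)|=\prod_{i=0}^{t+|T|-1}(\ell-2i),
\qquad\text{so}\qquad
1-\frac{4t^2}{\ell}\leq\frac{N_T}{\ell^{\,t+|T|}}\leq1.
\end{equation}

\begin{lemma}[\textbf{Probabilities of clean routes}]
\label{lem:open}
For each $T\subseteq[1,t]$, the probability $\prob_\eta(\gamma\text{ is open})$ takes the
same value $p_T$ for all $\eta$ and all $\gamma\in\Gamma_T(\eta)$. The numbers
$q_T:=p_TN_T/\ell^{\,t}$ satisfy
\begin{equation}
\label{eq:sumq}
1-\frac{4t^2}{\ell}\leq\sum_{T\subseteq[1,t]}q_T\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_T(\eta)$ and $\gamma'\in\Gamma_T(\eta')$. Map the half-edges listed
in (ii) for $\gamma$ to the corresponding ones for $\gamma'$, map their $\eta$-partners
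to the corresponding $\eta'$-partners, and map the remaining edges of $\eta$ onto the
remaining edges of $\eta'$ in any way. This defines a permutation of $H$ that takes
$(\eta,\gamma)$ to $(\eta',\gamma')$, so the first claim follows from \eqref{eq:sym}.

Consequently, $\sum_Tp_TN_T$ is the expected number of open clean routes under
$\prob_\eta$. Fix any realisation of $C_1,\dots,C_t$. There are exactly $\ell^{\,t}$ open
routes, one for each choice of $a_1,\dots,a_t$. This gives the upper bound. An open
route has $b_s\neq a_s$, so it is clean as soon as no edge of $\eta$ meets
$\{a_s,b_s\}$ for two different values of $s$. Choose $a_1,\dots,a_t$ in turn. The edges
of $\eta$ met before step $s$ contain at most $4(s-1)$ half-edges. Requiring both $a_s$
and $C_s(a_s)$ to avoid these excludes at most $8(s-1)$ values of $a_s$. The number of
open clean routes is therefore at least
\[
\prod_{s=1}^t\big(\ell-8(s-1)\big)\geq\ell^{\,t}\Big(1-\frac{4t^2}{\ell}\Big).
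\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Total weight of clean routes}]
\label{lem:weight}
For each $T\subseteq[1,t]$,
\begin{equation}
\E\sum_{\gamma\in\Gamma_T(\eta)}w(\gamma)
\geq\Big(1-\frac{6t^2}{\ell}\Big)\,\ell^{\,|T|+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma^*$ be the set of routes with $2t$ distinct entries. The permutations of $H$
act transitively on $\Gamma^*$ and preserve the uniform law of $\eta$. Hence every
$\gamma\in\Gamma^*$ lies in $\Gamma_T(\eta)$ with the same probability, which must be
$N_T/|\Gamma^*|$. The expectation therefore equals $N_T\bar w$, where $\bar w$ is the
average of $w$ over $\Gamma^*$.

Since $S$ is doubly stochastic with zero diagonal, every $F\subseteq H$ satisfies
\[
\sum_{b,a\notin F,\ b\neq a}S(b,a)\geq\ell-2|F|.
\]
To sum $w$ over $\Gamma^*$, first choose $a_1\neq b_t$, and then the pairs
$(b_s,a_{s+1})$ for $s=1,\dots,t-1$. The $s$-th pair must avoid the $2s$ half-edges
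already chosen. As $|\Gamma^*|\leq\ell(\ell-1)\ell^{\,2t-2}$, we get
\[
\bar w\geq\frac{\ell(\ell-1)}{|\Gamma^*|}\prod_{s=1}^{t-1}(\ell-4s)
\geq\ell^{\,1-t}\Big(1-\frac{2t^2}{\ell}\Big).
\]
Multiply by the lower bound on $N_T$ in \eqref{eq:N}.
\end{proof}


\section{Closeness to a mixture and control of its static part}
\label{sec:proof}

We prove Proposition~\ref{prop:main} with $q:=q_\varnothing$.

\begin{proof}[$\bullet$ Proof of \eqref{eq:mixture}]
Define a measure on $H$ by
\[
L_{\eta,x}(y):=\sum_{T\subseteq[1,t]}q_T\,\ell^{-|T|}
\sum_{\gamma\in\Gamma_T(\eta)\colon a_1=x}w(\gamma)\,S(b_t,y).
\]
We show that it lies below both laws in \eqref{eq:mixture} and has almost full mass.

First, $q_T\ell^{-|T|}\leq p_T$ by \eqref{eq:N}. Keeping only the clean routes in
\eqref{eq:expand} thus gives $L_{\eta,x}(y)\leq\prob_{\eta,x}(X_t=y)$.

Next, let $J$ be the $H\times H$ matrix with all entries $1/\ell$. For
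$T\subseteq[1,t]$ put $K_T:=M_1S\,M_2S\cdots M_tS$, where $M_s:=J$ for $s\in T$ and
$M_s(a,b):=\mathbf{1}_{\{b=\eta(a)\}}$ for $s\notin T$. This is the $t$-step kernel of
the static walk with uniform jumps at the times in $T$. Expanding the product and keeping
only the routes in $\Gamma_T(\eta)$, we get
\[
K_T(x,y)\geq\ell^{-|T|}\sum_{\gamma\in\Gamma_T(\eta)\colon a_1=x}w(\gamma)\,S(b_t,y).
\]
Now $K_\varnothing=P_\eta^t$. For $T\neq\varnothing$ we have $K_T=J$, because one factor
is $J$ and all factors are doubly stochastic. By the upper bound in \eqref{eq:sumq},
\[
L_{\eta,x}(y)\leq\sum_Tq_TK_T(x,y)\leq qP_\eta^t(x,y)+\frac{1-q}{\ell}.
\]

Two probability measures that both dominate $L_{\eta,x}$ are within total variation
distance $1-L_{\eta,x}(H)$ of each other. Summing over $y$, averaging over $(\eta,x)$ and
using Lemmas~\ref{lem:open} and~\ref{lem:weight}, we obtain
\[
\E\,L_{\eta,x}(H)
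=\sum_Tq_T\,\ell^{-|T|-1}\,\E\sum_{\gamma\in\Gamma_T(\eta)}w(\gamma)
\geq\Big(1-\frac{6t^2}{\ell}\Big)\sum_Tq_T\geq1-\frac{10t^2}{\ell}.
\qedhere
\]
\end{proof}

\begin{proof}[$\bullet$ Proof of \eqref{eq:q}]
Fix $\eta$ and $\gamma\in\Gamma_\varnothing(\eta)$, so that the pairs $\{a_s,b_s\}$ are
$t$ different edges of $\eta$. Let $A$ be the event that $a_s\notin R_r$ for all
$1\leq r\leq s\leq t$. It requires the rewiring at time $r$ to spare the $t-r+1$ edges
with $s\geq r$, all of which have been spared so far. Hence
\[
\prob_\eta(A)=\prod_{j=1}^t\beta_j,
\qquad
\beta_j:=\frac{\binom{m-j}{k}}{\binom mk}=\frac{\binom{m-k}{j}}{\binom mj}.
\]
Here $\beta_j$ is the probability that $j$ draws without replacement from $m$ objects
miss $k$ given ones. With replacement this probability is $(1-\alpha_n)^j$, and the two
differ by at most the probability of a repeated draw, which is at most $\binom j2/m$.
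Summing over $j$ gives
\[
|\prob_\eta(A)-\theta(t)|\leq t^3/(3\ell).
\]

On $A$ the route $\gamma$ is open. If $\gamma$ is open and $A$ fails, then some $a_s$ is
rewired by time $s$, and the last time $r\leq s$ at which this happens has $a_s\in R_r$
and $C_r(a_s)=b_s$. For given $r$ and $s$, this event has probability at most
$\frac km\cdot\frac1{2k-1}\leq\frac1m$. A union bound, together with \eqref{eq:N}, gives
\[
0\leq p_\varnothing-\prob_\eta(A)\leq\frac{t(t+1)}{\ell},
\qquad
0\leq p_\varnothing-q\leq1-\frac{N_\varnothing}{\ell^{\,t}}\leq\frac{t(t-1)}{\ell}.
\]
The three errors add up to at most $3t^3/\ell$.
\end{proof}

\begin{proof}[$\bullet$ Proof of \eqref{eq:static}]
Fix $\eta$. The set $B_x:=\{y\colon P_\eta^t(x,y)\geq\ell^{-1/2}\}$ has at most
$\ell^{1/2}$ elements, so
\[
1-\Ds_{\eta,x}(t)\leq P_\eta^t(x,H\setminus B_x)+\ell^{-1/2}.
\]
Let $(Y_s)_{s\geq0}$ be the Markov chain with kernel $P_\eta$ and uniform starting point.
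Each $Y_s$ is uniform, so by Jensen's inequality the non-negative variable
$\log\deg(Y_s)$ has mean at most $\log\nu_n$. Moreover,
$P_\eta^t(Y_0,Y_t)\geq\prod_{s=1}^t1/\deg(Y_s)$, since the right-hand side is the
probability of one particular trajectory from $Y_0$ to $Y_t$. By Markov's inequality,
\[
\frac1\ell\sum_{x\in H}P_\eta^t(x,H\setminus B_x)
\leq\prob\Big(\sum_{s=1}^t\log\deg(Y_s)>\tfrac12\log\ell\Big)
\leq\frac{2t\log\nu_n}{\log\ell}.
\]
Averaging over $\eta$ completes the proof.
\end{proof}


\end{document}
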